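# Permanent nonergodicity of the one-dimensional Bose-Hubbard model in a commensurate parabolic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bose-Hubbard chain in a parabolic trap of strength $\Omega$ is nonergodic, at all times and for arbitrarily large systems, when the interaction $U$ is a rational multiple of $\Omega$. The trap may be arbitrarily weak, the interaction need not be strong, and the occupation numbers are not truncated. The reason is that the evolution operator at a revival time is a quasilocal conserved quantity attached to the trap center. At unit filling, it makes almost all eigenstates locally nonthermal for every hopping $J\neq0$. For all $J$ outside a discrete set, the state $|2020\cdots\rangle$ stays a size-independent distance away from thermal equilibrium forever. Provided that occupation moments remain bounded, a detuning $\zeta$ from commensurability cannot remove this effect before a time of order $\hbar/|\zeta|$.

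## I. Introduction

Cold atoms in optical lattices make it possible to watch an isolated quantum system approach equilibrium. The standard explanation of this approach is the eigenstate thermalization hypothesis (ETH) [1]. It asserts that eigenstate expectation values of local observables follow a slowly varying function of the energy. Its weak version allows a vanishing fraction of exceptions [2].

Integrability and strong disorder are the familiar obstacles to thermalization. Potential gradients have been proposed as another one, under the name of Stark many-body localization [3]. Rigorous results on this proposal are limited in either time or particle number. Prethermalization theory gives long but finite lifetimes in strong fields [4]. Spectral localization [5] and all-time confinement [6] have been proved for a fixed number of particles in a linear potential.

For bosons, large $U/J$ slows the relaxation even without a potential [7]. A parabolic trap adds a local tilt, which was found numerically to freeze the outer parts of the cloud [8]. Kunimi and Danshita [9] studied the initial state $|\cdots2020\cdots\rangle$ and found nonergodic dynamics at large $U/J$, enhanced by a weak trap. Their evidence comes from simulations of up to 50 sites and from an effective *XXZ* model, whose validity they limit to times below $\hbar U^2/J^3$. The slow relaxation has since been observed [10]. These works leave open whether a large trapped system eventually thermalizes.

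Here we show that nonergodicity is permanent when $U/\Omega$ is rational. This includes the values used in Ref. [9], such as $\Omega=0.02J$ and $U=100J$. We treat the full Hamiltonian at positive density, and our bounds are uniform in time and system size.

Our starting point is the exact revival that occurs at $J=0$. It combines the interaction-induced revival [11] with the temporal Talbot effect of a trapped lattice gas [12]. The new observation is that, for any $J$, the deviation from a perfect revival is concentrated near the trap center. A one-body analogue is the clustering of eigenvalues in perturbed periodic flows [13]. Our witness of nonergodicity is a local observable built from this revival, and we make no claim about the lifetime of the imbalance.

Section II fixes the model and the ensembles. Section III treats in turn the conserved quantity, the eigenstates, the real-time dynamics, and detuned interactions. Section IV is a summary. The Appendixes contain the technical proofs.

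## II. Model

We take an open chain of $M=2L$ sites with potential $\Omega[i-(M+1)/2]^2$, as in Ref. [9]. We set $\hbar=2\Omega=1$ and label the sites by $x=i-L\in\Lambda_L=\{1-L,\dots,L\}$. Up to a multiple of the atom number $N$, the Hamiltonian is

$$
H_L=V+UD-J\sum_{|x|<L}k_x,\tag{1}
$$

$$
V=\sum_x V_xn_x,\quad V_x=\frac{x(x-1)}2,\quad D=\sum_x\frac{n_x(n_x-1)}2,\quad k_x=b_x+b_x^\dagger,\quad b_x=a_{x+1}^\dagger a_x .
$$

Bond $x$ joins sites $x$ and $x+1$, and $[V,b_x]=xb_x$. All operators below conserve $N$, so every estimate can be checked in finite-dimensional sectors.

Unless stated otherwise, $U=p/q$ with positive integers $p,q$. We define

$$
T=2\pi q,\qquad W_L=e^{-iTH_L}.\tag{2}
$$

Since $V$ and $D$ are integer valued, $H_0=V+UD$ satisfies $e^{-iTH_0}=1$. For $R\le L$, we regard $W_R$ as an operator on the full chain that acts only on the $2R$ central sites. Large occupation numbers are measured by

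$$
Z=\sum_{x}\frac{(1+n_x)^6}{(1+|x|)^{3/2}},\tag{3}
$$

a sum of single-site observables with summable weights. Constants $C,c>0$ depend only on $J,p,q$, unless a further dependence is indicated.

For even $N\le M$, the initial state $|\psi_0\rangle$ has two atoms on each even site of $\Lambda_{N/2}$ and none elsewhere. Choosing the odd sites gives the mirror image under the symmetry $x\to1-x$. We write $|\psi(t)\rangle=e^{-itH_L}|\psi_0\rangle$.

For $N=M$, let $\tau$ be the uniform mixture of all $N$-atom states, and write $\tau(A)=\operatorname{tr}\tau A$. Let $\sigma$ be the canonical state in this sector with the same mean energy as $|\psi_0\rangle$. Let $\gamma$ be the product state in which each site holds $n$ atoms with probability $2^{-n-1}$. Appendix C proves the following facts.

**Lemma 1.**

(i) In the uniform mixture of $N'\le2(M'-1)$ atoms on $M'$ sites, $\mathrm{Prob}(n_x\ge j)\le(2/3)^j$. In particular, $\tau(Z)\le C$.

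(ii) On each fixed $\Lambda_R$, $\tau$ converges to $\gamma$ in trace norm as $L\to\infty$.

(iii) For large $L$, $(1-C/L)\tau\le\sigma\le(1+C/L)\tau$. This holds uniformly for real $U$ in bounded intervals.

## III. Results

### A. Conserved quantity

Every function of $H_L$ is conserved, but a bounded function of a many-body Hamiltonian is normally either nonlocal or nearly constant. The operator $W_L$ is an exception. We begin with its locality.

**Theorem 1.** For every real $J$, all $2\le R\le L$, and every state $\psi$,

$$
\|(W_L-W_R)\psi\|\le CR^{-1/4}\langle\psi|Z|\psi\rangle^{1/2}.\tag{4}
$$

The constant is uniform for $J$ in bounded intervals.

The proof, given in Appendix A, rests on three facts.

1. Hopping across bond $x$ oscillates with frequency close to $x$, and its leading contribution cancels over the period $T$.
2. The leading second-order term is $J^2(n_{x+1}-n_x)/x$, which telescopes when summed over bonds.
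3. What remains is of order $x^{-2}$ and is summable.

Since $H_L$, $H_R$, and $Z$ are real in the Fock basis, Eq. (4) also holds for $(W_L-W_R)^\dagger$. For any density matrix $\varrho$, it gives

$$
|\operatorname{tr}\varrho(W_L-W_R)|\le\big[\operatorname{tr}\varrho\,|W_L-W_R|^2\big]^{1/2}\le CR^{-1/4}(\operatorname{tr}\varrho Z)^{1/2}.\tag{5}
$$

The local observables $\cos(TH_R)$ and $\sin(TH_R)$ are therefore conserved up to an error that depends only on the initial and current values of $\langle Z\rangle$. This error does not accumulate in time.

### B. Eigenstates

We next show that the conserved quantity is nontrivial whenever the atoms can hop.

**Theorem 2.** Let $J\ne0$ and $N=M$. There are $\delta>0$ and $R_1$ such that the following holds for all $L\ge R\ge R_1$ and every orthonormal eigenbasis $H_L|\alpha\rangle=E_\alpha|\alpha\rangle$.

(a) All but a fraction $CR^{-1/2}$ of the eigenstates satisfy $|\langle\alpha|W_R|\alpha\rangle-\tau(W_R)|\ge\delta$.

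(b) For every function $g:\mathbb R\to\mathbb C$ with Lipschitz constant at most $\delta$, the average of $|\langle\alpha|W_R|\alpha\rangle-g(E_\alpha)|^2$ over $\alpha$ is at least $\delta^2$.

Thus even the weak ETH fails, and no slowly varying function of the energy describes the eigenstates.

*Proof.* Consider first one atom on the infinite chain. Its Hamiltonian $h$ is a Mathieu operator with nearly degenerate pairs of levels [14]. We verify the property that we need.

The spectrum is discrete because $V_x\to\infty$. It is simple because the Wronskian of two square-summable solutions is constant, and hence zero. Let $e_x$ denote the state localized at $x$. For large $x$, the vector

$$
\phi_x=e_x+\frac Jx e_{x+1}-\frac J{x-1}e_{x-1}
$$

satisfies $\|(h-V_x)\phi_x\|\le C/x$. So does its mirror image, which is orthogonal to it. Hence $h$ has two distinct eigenvalues less than $1/q$ apart.

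Truncating their eigenvectors shows that these eigenvalues are limits of one-atom eigenvalues of $H_{R_0}$ as $R_0\to\infty$. For all large $R_0$, the operator $W_{R_0}$ therefore has normalized one-atom eigenvectors $\phi,\phi'$ with eigenvalues $w,w'$ such that $|w-w'|\ge c_0$. Here $c_0>0$ is independent of $R_0$.

Let $S=|\phi'\rangle\langle\phi|$ act on $\Lambda_{R_0}$, and put $\|A\|_\tau^2=\tau(A^\dagger A)$. Then $[W_{R_0},S]=(w'-w)S$. After normalization, $S\tau S^\dagger$ and $S^\dagger\tau S$ have one atom in $\Lambda_{R_0}$ and are uniform mixtures outside it. By Lemma 1(i), their values of $\langle Z\rangle$ are bounded independently of $R_0$ once $L$ is large. Equation (5) and its adjoint version give

$$
\|[W_L,S]\|_\tau\ge(c_0-CR_0^{-1/4})\|S\|_\tau .
$$

Fix $R_0$ so that the factor in parentheses is positive. By Lemma 1(ii), $\|S\|_\tau^2\to2^{-2R_0-1}$. Hence $\|[W_L,S]\|_\tau\ge c_1>0$ for large $L$.

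Only $H_{R_0}$ and the two adjacent bonds can fail to commute with $S$, so $\|[H_L,S]\|_\tau\le C$. Comparing matrix elements in the eigenbasis gives $\|[g(H_L),S]\|_\tau\le C\operatorname{Lip}(g)$. Since $\|S\|\le1$,

$$
2\|W_L-g(H_L)\|_\tau\ge c_1-C\operatorname{Lip}(g).
$$

There is thus $c_2\in(0,1)$ such that, for large $L$,

$$
\|W_L-g(H_L)\|_\tau\ge c_2\qquad\text{whenever }\operatorname{Lip}(g)\le c_2.\tag{6}
$$

By Eq. (5), the root-mean-square difference between $\langle\alpha|W_R|\alpha\rangle$ and $e^{-iTE_\alpha}$ is at most $CR^{-1/4}$. Together with Eq. (6), this proves (b).

For (a), take $g$ to be the constant $\tau(W_L)$. Equation (6) becomes $1-|\tau(W_L)|^2\ge c_2^2$, so every $e^{-iTE_\alpha}$ is at least $c_2^2/2$ away from $\tau(W_L)$. Equation (5) and Chebyshev's inequality now prove (a). Both parts hold with $\delta=c_2^2/8$. ∎

### C. Real-time dynamics

The odd-even imbalance is unsuitable as a diagnostic at infinite time. It is odd under $x\to1-x$, so its infinite-time average vanishes unless two eigenstates of opposite parity are degenerate. A related symmetry obstruction appears in Ref. [15]. The operator $W_R$ is even and avoids this problem.

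We compare $|\psi(t)\rangle$ both with equilibrium and with a second trajectory $|\psi'(t)\rangle$. The latter starts from $|\psi_0\rangle$ with the doublon at site $0$ moved to site $1$. Since $V_0=V_1$, the two states have exactly the same atom number and mean energy.

**Theorem 3.** For each rational $U>0$ there is a set $\mathcal E\subset\mathbb R$, finite in every bounded interval, with the following property. For each $J\notin\mathcal E$ there is $\delta>0$ such that:

(a) Let $N=M$. For every sufficiently small $\varepsilon>0$ there are $R$ and $s=\pm1$ for which $O=s\cos(TH_R)+\varepsilon Z$ satisfies

$$
\langle\psi(t)|O|\psi(t)\rangle-\operatorname{tr}\sigma O\ge\delta\qquad\text{for all }t\text{ and all large }L.\tag{7}
$$

(b) For every $\mu<\infty$ there is $R$ such that, for all large $N$ and all $M\ge N$,

$$
|\langle\psi(t)|W_R|\psi(t)\rangle-\langle\psi'(t')|W_R|\psi'(t')\rangle|\ge\delta
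$$

at all times $t,t'$ at which both states have $\langle Z\rangle\le\mu$.

Part (a) makes no assumption about the evolved state. At every instant, either a fixed bounded local observable or a fixed weighted sum of single-site moments is out of equilibrium. Part (b) says that the center of the trap remembers a one-site displacement of a single doublon. Such memory of a local change has also been found in a different chain [16].

To prove the theorem, we need the initial values of the conserved quantity. Let $F_L(J)$ and $\widetilde F_L(J)$ be the expectation values of $W_L$ in the two initial states with $N=M$. Let $F^{\rm eq}_L(J)=\operatorname{tr}\gamma W_L$. By Eq. (5), these sequences converge to limits $F$, $\widetilde F$, and $F^{\rm eq}$, with errors $O(L^{-1/4})$. Appendix B proves the next statement.

**Lemma 2.** Along $L=2^j$, the three sequences are analytic and converge uniformly in a complex neighborhood of each real $J$. In particular, their limits are real analytic on $\mathbb R$.

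This lets a calculation at small $J$ control arbitrarily large $J$, that is, arbitrarily weak traps.

*Proof of Theorem 3.* For a Fock state $|\boldsymbol n\rangle$, the Dyson series gives

$$
\langle\boldsymbol n|W_L|\boldsymbol n\rangle=1-J^2\sum_{\rm hops}n(n'+1)\,\kappa(\Delta)+O(J^3).\tag{8}
$$

Here $n$ and $n'$ are the occupations of the departure and arrival sites. The change of $H_0$ in a hop across bond $x$ is $\Delta=\pm x+U(n'-n+1)$, with the upper sign for a hop to the right. Since $e^{iT\Delta}=1$,

$$
\kappa(\Delta)=\int_0^T\!dt\int_0^t\!dt'\,e^{-i\Delta(t-t')}=
\begin{cases}T^2/2,&\Delta=0,\\ T/(i\Delta),&\Delta\ne0.\end{cases}
$$

The real part of the $J^2$ coefficient is therefore $-T^2r/2$, where $r$ is the sum of $n(n'+1)$ over hops with $\Delta=0$. By Lemma 2, we may let $L\to\infty$ in the Taylor coefficients.

In the infinite density wave, an atom leaving the even site $x$ has $\Delta=x-U$ or $\Delta=1-x-U$. The numbers $x$ and $1-x$ together cover each integer once. Thus $r=2$ if $U$ is an integer, and $r=0$ otherwise.

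In the state $\gamma$, summing over bonds and directions gives

$$
r^{\rm eq}=2\sum_{n,n'\ge0}2^{-n-n'-2}\,n(n'+1)\,\mathbf 1[U(n'-n+1)\in\mathbb Z].
$$

This equals $4$ if $U$ is an integer. It is positive in every case because of the terms with $n=n'+1$. Hence

$$
\operatorname{Re}(F-F^{\rm eq})=\tfrac12T^2(r^{\rm eq}-r)J^2+O(J^3),\qquad r^{\rm eq}>r.\tag{9}
$$

Moving the doublon changes only the hops across bonds $-1,0,1$, and the contribution of bond $0$ stays the same. We obtain

$$
\widetilde F-F=-J^2\big[6\kappa(U+1)+6\kappa(U-1)-2\kappa(1-U)-2\kappa(-1-U)\big]+O(J^3).\tag{10}
$$

For $U=1$ the bracket has real part $2T^2$. For $U\ne1$ the leading term is $8iT\tilde J$, where $\tilde J=2J^2U/(U^2-1)$ is the *XXZ* coupling of Ref. [9] on bonds $\pm1$.

Neither $\operatorname{Re}(F-F^{\rm eq})$ nor $\widetilde F-F$ vanishes identically. By analyticity, the union $\mathcal E$ of their real zeros is finite in every bounded interval. For $J\notin\mathcal E$, put

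$$
2\delta=\min\{|\operatorname{Re}(F-F^{\rm eq})|,\ |\widetilde F-F|\},\qquad s=\operatorname{sgn}\operatorname{Re}(F-F^{\rm eq}).
$$

For $N=M$, conservation of $W_L$ and Eq. (5) give, at every time,

$$
\langle O\rangle_t\ge s\operatorname{Re}F_L-CR^{-1/4}\langle Z\rangle_t^{1/2}+\varepsilon\langle Z\rangle_t\ge s\operatorname{Re}F_L-\frac{C^2}{4\varepsilon\sqrt R}.
$$

Lemma 1 gives $\operatorname{tr}\sigma O\le s\operatorname{Re}F^{\rm eq}+CR^{-1/4}+C\varepsilon+o(1)$ as $L\to\infty$. Choosing first $\varepsilon$ small, then $R$ large, and then $L$ large proves (a).

For general $N\le M$, apply Eq. (5) to the initial states with radius $N/2$. The conserved values of $W_L$ are $F+O(N^{-1/4})$ and $\widetilde F+O(N^{-1/4})$. At the times specified in (b), replacing $W_L$ by $W_R$ costs at most $CR^{-1/4}\sqrt\mu$. This proves (b). ∎

The conserved quantity also leaves a trace in the spectrum. By Eq. (5) and Lemma 1, the normalized spectral form factor $|\tau(e^{-iTH_L})|^2$ tends to $|F^{\rm eq}(J)|^2$. Since $F^{\rm eq}(0)=1$, this limit is positive outside a discrete set of $J$.

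### D. Detuned interaction

Let $H'_L$ be Eq. (1) with interaction $U+\zeta$, where $\zeta\neq0$ is real. We keep $T$, $H_R$, and $W_R$ at their commensurate values.

**Theorem 4.** Let $N=M$, let $J,s,\delta$ be as in Theorem 3, and let $\mu<\infty$. There are $R$ and $c_\mu>0$ such that the following holds for $|\zeta|\le c_\mu$ and all large $L$. Evolve $|\psi_0\rangle$ with $H_L'$ up to a time $t\le c_\mu/|\zeta|$. If $\langle(1+n_x)^6\rangle\le\mu$ for all $x$ throughout $[0,t]$, then $\langle s\cos(TH_R)\rangle_t$ exceeds its canonical value by at least $\delta$.

*Proof.* For a small $\theta>0$, put $\ell=\min(L,\lceil\theta/|\zeta|\rceil)$ and $W'_\ell=e^{-iTH'_\ell}$. Duhamel's formula and Eq. (A1) show that $W'_\ell$ and $W_\ell$ differ by at most $C|\zeta|\ell\sqrt\mu$ on every state along the trajectory.

If $\ell=L$, then $W'_\ell$ is conserved. Otherwise, deleting the two bonds $\pm\ell$ produces a dynamics that conserves $W'_\ell$. By Eq. (A4), this deletion changes the state by at most $C\sqrt\mu/\ell$ over any time interval of length at most $T$. In both cases, $\langle W'_\ell\rangle$ drifts by at most $C\sqrt\mu\,(1+t)|\zeta|/\theta$.

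For $\ell\ge R$, Theorem 1 now yields

$$
|\langle W_R\rangle_t-F|\le C\sqrt\mu\,\big[R^{-1/4}+\theta+|\zeta|+(1+t)|\zeta|/\theta\big].
$$

By Lemma 1, the canonical value of $W_R$ is $F^{\rm eq}+O(R^{-1/4})+o(1)$. We choose $R$ large, then $\theta$ small, then $c_\mu$ small, and finally $L$ large. ∎

If $\mu$ is chosen well above the equilibrium moments, a failure of the hypothesis would itself be a departure from equilibrium.

## IV. Summary

We have proved that the trapped Bose-Hubbard chain has an exact quasilocal conserved quantity whenever $U/\Omega$ is rational. It violates the weak ETH for every nonzero hopping. Outside a discrete set of $J/\Omega$, it prevents the doublon density wave from ever thermalizing. For these parameters, the nonergodicity reported in Ref. [9] extends to infinite time and arbitrarily large systems, without requiring $U\gg J$.

The results have the following limits.

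- The all-time statements need an exactly parabolic trap and exact commensurability. Eventual thermalization at irrational $U/\Omega$ remains open.
- We have not located the set $\mathcal E$. For a weak trap, $R$ may be very large and $\delta$ very small.
- The conserved quantity is the energy modulo $2\Omega/q$. We do not exclude a modified ETH in energy windows much narrower than this, and we do not establish many-body localization.

## Appendix A: Schrieffer-Wolff transformation

We prove Theorem 1 by eliminating one bond at a time with a polynomial version of the Schrieffer-Wolff transformation [17]. All intermediate Hamiltonians have the form

$$
G=V+G',\qquad G'=UD-J\sum_{y\in\mathcal B}k_y+\sum_yc_yn_y,\qquad |c_y|\le\frac C{1+|y|},
$$

where $\mathcal B$ is a set of bonds and the $c_y$ are real.

### 1. Occupation numbers

We use a weighted particle number, in the spirit of Ref. [18]. Put $w_y=2^{-|x-y|}$ and $\mathcal N_x=1+\sum_yw_yn_y$.

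A hop across bond $y$ has amplitude at most $|J|(n_y+n_{y+1})$ and changes $\mathcal N_x$ by at most $\min(w_y,1/2)$. For $r=1,2,3$, the corresponding matrix element of $\mathcal N_x^rG\mathcal N_x^{-r}-G$ is therefore at most $Cw_y(n_y+n_{y+1})/\mathcal N_x$, evaluated in either the initial or the final state. The row and column sums are bounded, so the operator norm is bounded. Gronwall's inequality gives

$$
\|\mathcal N_x^re^{-itG}\psi\|\le C\|\mathcal N_x^r\psi\|,\qquad |t|\le T.\tag{A1}
$$

By convexity,

$$
\mathcal N_x^6\le C\sum_yw_y(1+n_y)^6\le C(1+|x|)^{3/2}Z.\tag{A2}
$$

Let $I_x=\{x-2,\dots,x+3\}\cap\Lambda_L$. We write $A=O_r(\epsilon)$ if $A$ acts on $I_x$, conserves the number $m$ of atoms there, and has norm at most $C\epsilon(1+m)^r$ at fixed $m$.

Replacing the weights in $I_x$ by $1$ changes $\mathcal N_x$ by a bounded factor and makes it commute with $A$. Hence $\|\mathcal N_x^jA\psi\|\le C\epsilon\|\mathcal N_x^{j+r}\psi\|$ for $0\le j\le 3$.

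The operators to which we apply $[G',\cdot]$ below act within sites $x-1,\dots,x+2$ and move a bounded number of atoms. They change $D$ by $O(1+m)$, so this commutator raises the index $r$ by at most one.

### 2. Elimination of one bond

Let $|x|\ge2$ and $x\notin\mathcal B$. Write $b=b_x$, $k=k_x$, and $d=[b,b^\dagger]=n_{x+1}-n_x$. Set

$$
G_1=G-Jk,\qquad G_2=G+J^2d/x,\qquad \mathcal U_j=e^{-iTG_j}.
$$

We claim that

$$
\|(\mathcal U_1-\mathcal U_2)\psi\|\le Cx^{-2}\|\mathcal N_x^3\psi\|.\tag{A3}
$$

*First order.* Let $X_1=(J/x)(b-b^\dagger)=O_1(|x|^{-1})$. Then $[V,X_1]=Jk$, so

$$
G_1(1+X_1)-(1+X_1)G_2=O_2(|x|^{-1}).
$$

Duhamel's formula and Eq. (A1) give

$$
\|(e^{-itG_1}-e^{-itG_2})\psi\|\le C|x|^{-1}\|\mathcal N_x^2\psi\|,\qquad|t|\le T.\tag{A4}
$$

The same proof works with $G$ in place of $G_2$. Equations (A1) and (A4) do not use commensurability and hold uniformly for real $U$ in bounded intervals.

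*Second order.* The terms of order $1/x$ left by the first step are

$$
Y=[G',X_1]-JkX_1-\frac{J^2}xd=[G',X_1]-\frac{J^2}x\big(b^2-b^{\dagger2}\big).
$$

Since $[b_{x\pm1}^\dagger,b]=0$, we can write $Y=\sum_fY_f$ with

$$
[V,Y_f]=fY_f,\qquad Y_f=O_2(|x|^{-1}),\qquad \pm f\in\{x,\,2x-1,\,2x,\,2x+1\}.
$$

All these frequencies satisfy $|f|\ge|x|$. Put $X_2=-\sum_fY_f/f=O_2(x^{-2})$ and $X=1+X_1+X_2$. Then

$$
G_1X-XG_2=[G',X_2]-JkX_2-(X_1+X_2)J^2d/x=O_3(x^{-2}).
$$

Consequently,

$$
\|(\mathcal U_1X-X\mathcal U_2)\psi\|\le Cx^{-2}\|\mathcal N_x^3\psi\|.\tag{A5}
$$

*The revival.* Let $b(t)=e^{-itH_0}be^{itH_0}$ and $\alpha_t(A)=e^{itG_2}Ae^{-itG_2}$. Commensurability gives $b(T)=b$, and hence

$$
\mathcal U_2^\dagger b\,\mathcal U_2-b=i\int_0^T\alpha_t\big([G_2-H_0,b(t)]\big)\,dt.
$$

The on-site terms of $G_2-H_0$ contribute $O_1(|x|^{-1})$ to the commutator. Each remaining term is $-J$ times an operator $A(t)=[B,b(t)]=O_2(1)$, where $B$ is $b_{x\pm1}$ or its adjoint. We have $[V,B]=fB$ with $|f|\ge|x|/2$. Differentiation gives

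$$
\frac d{dt}\alpha_t(A)=if\,\alpha_t(A)+i\alpha_t\Big([G_2-V,A]-U[B,[D,b(t)]]\Big).
$$

The operator in the last parentheses is $O_3(1)$. We integrate over $[0,T]$, divide by $f$, and use Eq. (A1). This yields $\|[b,\mathcal U_2]\psi\|\le C|x|^{-1}\|\mathcal N_x^3\psi\|$. The same argument applies to $b^\dagger$, so

$$
\|[X_1,\mathcal U_2]\psi\|\le Cx^{-2}\|\mathcal N_x^3\psi\|.\tag{A6}
$$

Finally,

$$
\mathcal U_1-\mathcal U_2=(\mathcal U_1X-X\mathcal U_2)+[X_1,\mathcal U_2]+(\mathcal U_2-\mathcal U_1)X_1+X_2\mathcal U_2-\mathcal U_1X_2 .
$$

The first three terms are bounded by Eqs. (A5), (A6), and (A4), respectively. The last two are bounded using $X_2=O_2(x^{-2})$ and Eq. (A1). This proves Eq. (A3).

### 3. Sum over bonds

Starting from $H_L$, replace $-Jk_x$ by $J^2(n_{x+1}-n_x)/x$ successively for all $R\le|x|<L$. Every intermediate Hamiltonian has the required form. By Eqs. (A2) and (A3), the total error on $\psi$ is at most

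$$
C\sum_{|x|\ge R}|x|^{-5/4}\langle Z\rangle^{1/2}\le CR^{-1/4}\langle Z\rangle^{1/2}.
$$

The inserted terms add up to $\sum_yc_yn_y$. By telescoping, $|c_y|\le C(1+|y|)^{-2}$, except at the four sites $y=R,L,1-R,1-L$, where $|c_y|\le C(1+|y|)^{-1}$. By Duhamel's formula and Eqs. (A1) and (A2), dropping these terms costs at most

$$
C\sum_y|c_y|(1+|y|)^{3/4}\langle Z\rangle^{1/2}\le CR^{-1/4}\langle Z\rangle^{1/2}.
$$

What remains is $H_R$ plus the part of $H_0$ outside $\Lambda_R$. Its evolution operator at time $T$ is exactly $W_R$. This proves Theorem 1. ∎

## Appendix B: Complex hopping amplitude

We prove Lemma 2 by combining convergence at real $J$ with a bound at complex $J$ that is polynomial in $L$. Define

$$
\Phi=\sum_y\varphi_y(n_y),\qquad\varphi_y(n)=\frac{n^2}{n+1+|y|}.
$$

We first show that for each $J_*$ there are $C,\eta_0>0$, independent of $L$ and $\boldsymbol n$, such that

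$$
\|W_L(J_1+i\eta)|\boldsymbol n\rangle\|\le e^{C|\eta|\Phi(\boldsymbol n)},\qquad |J_1|\le J_*,\quad|\eta|\le\eta_0.\tag{B1}
$$

### 1. Similarity transformation

For each bond $y\neq0$, let $\chi_y$ project onto $n_y+n_{y+1}\le|y|$. It commutes with $b_y$ and $H_0$. Put

$$
P_y=\frac iy(b_y-b_y^\dagger)\chi_y,\qquad\Gamma=e^{-\eta P_{\rm even}}e^{-\eta P_{\rm odd}},
$$

with $P_0=\chi_0=0$. Here $P_{\rm even}$ and $P_{\rm odd}$ are the sums of $P_y$ over even and odd bonds. Thus $\Gamma$ consists of two layers of disjoint two-site gates.

Fix $x$ and the number $m$ of atoms in $I_x$, and let $u=m/(m+1+|x|)$. For number-conserving operators on $I_x$ in this sector, we use the submultiplicative norm

$$
\|A\|_*=\sup_{|\lambda|\le1}\|e^{\lambda\Phi}Ae^{-\lambda\Phi}\|.
$$

We have $0\le\varphi_y'(n)\le\min\{1,2n/(n+1+|y|)\}$, so one hop in $I_x$ changes $\Phi$ by at most $Cu$. Also,

$$
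[P_y,H_0]+ik_y=U[P_y,D]+ik_y(1-\chi_y).
$$

The last term vanishes unless $m>|y|$, and then $u\ge1/4$. For bonds $y$ inside $I_x$ and $|\lambda|\le1$, these facts give

$$
\begin{gathered}
\|k_y\|_*\le Cm,\qquad\|P_y\|_*\le Cu,\qquad\|[P_y,H_0]+ik_y\|_*\le Cmu,\\
\|e^{\lambda\Phi}k_ye^{-\lambda\Phi}-k_y\|\le C|\lambda|mu.
\end{gathered}\tag{B2}
$$

For $|\eta|\le1$, it follows that $\|e^{\pm\eta P_y}-1\|_*\le C|\eta|u$ and

$$
e^{-\eta P_x}H_0e^{\eta P_x}-H_0=-\int_0^\eta e^{-vP_x}[P_x,H_0]e^{vP_x}\,dv=i\eta k_x+Q_x,
$$

where $Q_x$ acts on bond $x$ and $\|Q_x\|_*\le C|\eta|mu$.

Because $H_0$ is a sum of on-site terms, these corrections add within each layer. Conjugating an operator on bond $x$ by one or both layers involves at most five gates, all inside $I_x$. If its $*$-norm is at most $Cm$, it changes by at most $C|\eta|mu$. The terms $i\eta k_x$ cancel the imaginary part of the hopping, and we obtain

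$$
\Gamma H_L(J_1+i\eta)\Gamma^{-1}=H_L(J_1)+\sum_xK_x,\qquad\|K_x\|_*\le C|\eta|mu.\tag{B3}
$$

Each $K_x$ acts on $I_x$ and conserves $m$.

### 2. Growth of the norm

Since $mu=\varphi_x(m)\le C\sum_{y\in I_x}\varphi_y(n_y)$, the sum of $mu$ over $x$ is at most $C\Phi$. Also, $u\le mu$ because $m$ is an integer.

Write $W_L=\Gamma^{-1}e^{-iT\Gamma H_L\Gamma^{-1}}\Gamma$. This is a succession of five evolutions of total duration $T+4$. Their generators $\mathcal A$ are $\pm\eta P_{\rm even}$, $\pm\eta P_{\rm odd}$, and $-i\Gamma H_L\Gamma^{-1}$. Since $H_L(J_1)$ is Hermitian, Eqs. (B2) and (B3) imply that each generator satisfies

$$
\operatorname{Re}\langle\xi|e^{\lambda\Phi}\mathcal Ae^{-\lambda\Phi}|\xi\rangle\le C_1(|\eta|+\lambda)\langle\xi|\Phi|\xi\rangle,\qquad0\le\lambda\le1.
$$

Let $\xi(t)$ be the vector evolved from $|\boldsymbol n\rangle$ through these five stages. Choose

$$
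\lambda(t)=|\eta|\big(e^{C_1(T+4-t)}-1\big),
$$

with $\eta_0$ so small that $\lambda(0)\le1$. Then $\dot\lambda=-C_1(|\eta|+\lambda)$, so $\|e^{\lambda(t)\Phi}\xi(t)\|$ is nonincreasing. Comparing $t=0$ with $t=T+4$ proves Eq. (B1).

### 3. Convergence

For the two density waves, $\Phi(\boldsymbol n)\le C\ln(2L)$. For $\gamma$, we use $\varphi_y(n)\le\min\{n,n^2/(1+|y|)\}$ to get

$$
\sum_n2^{-n-1}e^{\lambda\varphi_y(n)}\le1+\frac C{1+|y|},\qquad0\le\lambda\le\tfrac12 .
$$

After decreasing $\eta_0$ if necessary, Eq. (B1) shows that $F_L$, $\widetilde F_L$, and $F_L^{\rm eq}$ are bounded by $CL^{C}$ on the rectangle $|J_1|\le J_*$, $|\eta|\le\eta_0$. They are continuous there and analytic inside. For $F_L^{\rm eq}$, this follows from uniform convergence of the sum over Fock states.

Let $g_j$ be the difference of any one of these functions between $L=2^{j+1}$ and $L=2^j$. Then $|g_j|\le C2^{Cj}$ on the rectangle, while $|g_j|\le C2^{-j/4}$ on its real segment by Theorem 1.

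We now use the two-constants theorem [19]. If an analytic function is bounded by $m_1$ on a boundary arc and by $m_2$ throughout a domain, then it is bounded at $z$ by $m_1^{\omega(z)}m_2^{1-\omega(z)}$. Here $\omega$ is the harmonic measure of the arc.

Apply this to the upper and lower halves of the rectangle. At interior points of the real segment, $\omega\to1$. Each such point therefore has a neighborhood, independent of $j$, on which $|g_j|\le C2^{-j/8}$. The series $\sum_jg_j$ converges uniformly there. Since $J_*$ is arbitrary, Lemma 2 follows. ∎

## Appendix C: Equilibrium ensemble

There are $\binom{N'+M'-1}{N'}$ Fock states of $N'$ atoms on $M'$ sites. Hence, for $j\le N'$,

$$
\mathrm{Prob}(n_x\ge j)=\prod_{i=0}^{j-1}\frac{N'-i}{N'+M'-1-i},
$$

which proves Lemma 1(i).

For $N=M$, a given configuration of $m$ atoms on $\Lambda_R$ has probability

$$
\binom{2M-m-2R-1}{M-m}\Big/\binom{2M-1}{M}\longrightarrow2^{-m-2R}.
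$$

Both reduced states are diagonal, and pointwise convergence of probability distributions implies convergence in $\ell^1$. This proves (ii).

For (iii), let $\bar V$ be the mean of $V_x$ over the chain. The occupations are exchangeable and have a fixed sum, so

$$
\operatorname{Var}_\tau V=\frac M{M-1}\operatorname{Var}_\tau(n_0)\sum_x(V_x-\bar V)^2\ge cL^5 .
$$

In this sector, $\|H_L-V\|\le CL^2$ and $\|H_L\|\le CL^3$. Thus $\operatorname{Var}_\tau H_L\ge cL^5$ for large $L$. For $|\beta|\le L^{-3}$, the Gibbs weights are comparable to the uniform weights. In that interval,

$$
-\partial_\beta\langle H_L\rangle_\beta=\operatorname{Var}_\beta H_L\ge cL^5.
$$

The reflection $x\to1-x$ preserves $V_x$ and exchanges the sublattices, so $\langle\psi_0|V|\psi_0\rangle=\sum_xV_x=\tau(V)$. In both states, the interaction energy is $O(L)$ and the hopping energy vanishes. Matching the energies therefore requires $|\beta|\le CL^{-4}$. Hence $\|\beta H_L\|\le C/L$, which proves (iii). ∎
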